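\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\PFC}{\widetilde{PFC}}
\newcommand{\PFH}{\widetilde{PFH}}
\newcommand{\CO}{\mathcal{CO}^{fam}}

\begin{document} \small

\title{A converse to the closed-open inequality on periodic Floer homology}
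\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G. Chen proved that on a closed surface of genus $g$, the spectral invariant of an admissible link with $d>g$ components is at most the spectral invariant of periodic Floer homology (PFH) in degree $d$. We show that the homogenized PFH spectral invariant equals the supremum of the homogenized link spectral invariants, for every Hamiltonian, if and only if $d\ge 2g-1$. In this range the supremum is attained among the flux translates of any one link. For the proof we extend the closed-open morphism to the Heegaard Floer homology of a $g$-dimensional family of links, and show that the extension is an isomorphism.
\end{abstract}

\tableofcontents

\section{Introduction and Main results}

Let $(\Sigma,\omega)$ be a closed connected surface of genus $g$ and area $1$. A \textbf{Hamiltonian} is a smooth function $H$ on $S^1\times\Sigma$. Its vector field is given by $\omega(X_H,\cdot)=d_\Sigma H$, and its time-one map is $\varphi_H$. For $r\in\Z$, the Hamiltonian $H^r_t:=rH_{rt}$ generates the $r$-th power of $\varphi_H$. Put $\|H\|:=\int_0^1\max_\Sigma|H_t|\,dt$. We fix an integer $d>g$ and write
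$$k:=d-g,\qquad \lambda:=\frac1{k+1}.$$

Periodic Floer homology in degree $d$ attaches to $H$ a \textbf{PFH spectral invariant} $c_d^{pfh}(H)$ \cite{CHS1,CPZ,EH}. Quantitative Heegaard Floer homology attaches to $H$ and to a link $\uL\subset\Sigma$ with $d$ components a \textbf{link spectral invariant} $c^{link}_{\uL}(H)$ \cite{CHMSS}. We take both at the unit. Their homogenizations are
$$\mu_d^{pfh}(H):=\limsup_{r\to\infty}\frac{c_d^{pfh}(H^r)}r,\qquad \mu^{link}_{\uL}(H):=\lim_{r\to\infty}\frac{c^{link}_{\uL}(H^r)}r.$$
G. Chen \cite{Ch1} constructed a closed-open morphism between the two theories and deduced that
\begin{equation}\label{chen}
c^{link}_{\uL}(H)\le c_d^{pfh}(H)
\end{equation}
for every admissible link $\uL$.

This paper is about the converse of (\ref{chen}). When $g\ge1$, one link cannot suffice. Indeed, push a non-contractible component of $\uL$ slightly off itself, and let $H$ be $0$ on $\uL$ and $1$ on the new curve. Then $\mu^{link}_{\uL}(H)=0$, while (\ref{chen}) for the new link gives $\mu_d^{pfh}(H)\ge1$. The natural question is therefore whether
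\begin{equation}\label{main}
\mu_d^{pfh}(H)=\sup_{\uL\text{ admissible}}\mu^{link}_{\uL}(H)\qquad\text{for all }H.
\end{equation}
We prove that (\ref{main}) holds \textbf{if and only if $d\ge2g-1$}. In particular, it holds in every degree $d>g$ when $g\le2$.

The proof has two parts. First, a link which has been moved by flux $\lambda$ is handleslide equivalent to the original one. So the flux translates of a link form a family over a $g$-dimensional torus, and we show that the closed-open morphism into the Floer homology of this family is an isomorphism. Second, the continuation map from $H^{j}$ to $H^{j+1}$ on the family complex is triangular, and its diagonal is controlled by link spectral invariants. In a long product of triangular matrices, each term has a bounded number of off-diagonal factors, and these disappear after homogenization.

\textbf{Comparison with earlier work:} For the sphere, Chen \cite{Ch2} proved $c_d^{pfh}-1\le c^{link}_{\uL}$, which gives (\ref{main}) for $g=0$. In positive genus, his open-closed morphism bounds the PFH spectral invariant of a point class from above, but not that of the unit. Formula (\ref{main}) is modelled on C. Viterbo's description of asymptotic spectral invariants on $T^*\T^n$ by the maximum of the homogenized Hamiltonian \cite{V1}; see also \cite{MVZ}. The estimate (\ref{est2}) below is an analogue of his inverse reduction inequality \cite{V2}, and like that inequality it uses an argument of A. Kislev and E. Shelukhin \cite{KS}.

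The holomorphic curve analysis that we use is that of \cite{Ch1,CGH,Li}. Our complex combines M. Hutchings's Floer homology of families \cite{Hu}, the hypercubes of C. Manolescu and P. Ozsv\'ath \cite{MO}, and P. Seidel's closed-open map with boundary inputs \cite{Se1}. Probing a symplectic manifold by a family of Lagrangian tori is the idea of family Floer theory; see \cite{Ab}. The counterexample for $d\le2g-2$ uses a commutator of non-Hamiltonian maps, as in \cite{LP}, and the flat fibration that it bounds, as in \cite{En}.

\paragraph{Coefficients} We work over $\F=\Z/2\Z$. From now on $g\ge1$. The action of a chain is the largest action of its terms. A linear map has \textbf{cost} at most $a$ if it raises the action of every chain by at most $a$.

\subsection{Twisted periodic Floer homology}\label{secPFH}

We recall the facts that we need; see \cite[\S1.1]{Ch1} and \cite{EH}. Let $G$ be a Hamiltonian whose periodic orbits of period at most $d$ are nondegenerate. Its mapping torus is $(S^1\times\Sigma,\omega+dG\wedge dt)$. Fix points $\mathbf p=(p_1,\dots,p_d)$ in $\Sigma$. The complex $\PFC(G)$ is spanned by pairs $(\alpha,Z)$. Here $\alpha$ is a PFH generator of degree $d$, and $Z$ is a relative homology class from $\alpha$ to $S^1\times\mathbf p$, taken modulo $H_1(S^1)\otimes H_1(\Sigma)$. The action is
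$$\mathbb A_G(\alpha,Z)=\int_Z(\omega+dG\wedge dt)+\sum_i\int_0^1G_t(p_i)\,dt.$$
The grading is the ECH index of $Z$, with the constant trivialization over $S^1\times\mathbf p$. Adding $[\Sigma]$ to $Z$ defines an operator $T$, which raises the action by $1$ and the grading by $2(k+1)$. The complex is free of finite rank over $\F[T^{\pm1}]$. Its homology $\PFH(G)$ carries a $U$ map of degree $-2$.

Continuation isomorphisms identify the graded modules $\PFH(G)$ for different $G$. The spectral invariant of a nonzero class is the least action of a cycle representing it. It changes by at most $d\|G-G'\|$ when $G$ is replaced by $G'$, and so extends to all Hamiltonians. It does not depend on $\mathbf p$ or on the parametrization of time. The \textbf{unit} $\mathfrak e$ is a nonzero class of grading $d$, represented for a small Morse function by constant orbits at the maxima \cite[\S5.1]{Ch1}. Its spectral invariant is $c_d^{pfh}$, which is monotone in $H$ and vanishes at $H=0$.

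The map $(s,t)\mapsto(-s,-t)$ of $\R\times S^1$ identifies $\PFC(G^{-1})$ with the dual complex of $\PFC(G)$, and changes the signs of the action and the grading. This gives the following statement.
\begin{itemize}
\item[\textbf{(D)}] If all nonzero classes in $\PFH_{-d}(G)$ have spectral invariant at least $-a$, then $c_d^{pfh}(G^{-1})\le a$.
\end{itemize}

We say that $G$ satisfies $(\spadesuit)$ if every simple periodic orbit of period $q\le d$ is hyperbolic, or is elliptic with rotation number in $(-q/d,0)$ modulo $1$. Such Hamiltonians are $C^0$-dense \cite[\S5.1]{Ch1}.

\subsection{Quantitative Heegaard Floer homology}

An \textbf{admissible link} $\uL$ consists of $d$ disjoint circles. Of these, $k$ bound disjoint disks $B_1,\dots,B_k$ of area $\lambda$. The others, $a_1,\dots,a_g$, lie outside the disks and cut the rest of $\Sigma$ into one planar region $B_{k+1}$, which also has area $\lambda$. These are the $0$-admissible links of \cite{Ch1}.

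We normalize $c^{link}_{\uL}$ as in \cite{Ch1}, so it is $d$ times the invariant of \cite{CHMSS}. It is subadditive, Hofer-Lipschitz and homotopy invariant, and it satisfies
\begin{equation}\label{control}
\sum_{\Lambda\subset\uL}\int_0^1\min_\Lambda H_t\,dt\le c^{link}_{\uL}(H)\le\sum_{\Lambda\subset\uL}\int_0^1\max_\Lambda H_t\,dt,
\end{equation}
where the sums are over the components \cite{CHMSS,Ch2}. For an area-preserving map $\psi$ we have $c^{link}_{\psi(\uL)}(H)=c^{link}_{\uL}(H\circ\psi)$. By subadditivity, $\mu^{link}_{\uL}$ depends only on the Hamiltonian isotopy class of $\uL$.

\begin{theorem}[Theorems 1, 2 and 3 of \cite{Ch1}]\label{known}
Let $\uL$ be admissible.
\begin{enumerate}
\item The tautological correspondence identifies the filtered Floer homology of $\Sym^d\uL$, and its unit, with their cylindrical versions defined by curves in $\R\times[0,1]\times\Sigma$.
\item Counting curves of ECH index zero with one PFH input and boundary on $\uL$ defines a morphism $\widetilde{\mathcal{CO}}$ from $\PFH(G)$ to this homology. If $G$ satisfies $(\spadesuit)$, it sends $\mathfrak e$ to the unit.
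\item Inequality (\ref{chen}) holds for every $H$.
\end{enumerate}
\end{theorem}

\subsection{Statements of main results}\label{secMain}

Suppose that $d\ge2g-1$, that is, $k+1\ge g$. Fix an admissible link $\uL$. Choose disjoint simple closed curves $b_1,\dots,b_g$ such that $b_i$ crosses $a_i$ once, crosses the disk $B_i$ along one arc if $i\le k$, and has no other intersection with $\uL$. Choose base points $\bz=(z_1,\dots,z_{k+1})$ with $z_j$ in the interior of $B_j$, so that $b_i\cap\bz=\{z_i\}$ for $1\le i\le g$. This is possible because $k+1\ge g$.

Take disjoint thin annuli around the $b_i$, containing no further base points. On them take coordinates $(q,\vartheta)$, $\vartheta\in\R/\Z$, with $\omega=dq\wedge d\vartheta$ and $b_i=\{q=0\}$. Let $\rho(q)$ be compactly supported, with $\rho=1$ near $0$ and $\int\rho=\lambda$. For $y\in\R^g$ define
$$\phi_y(q,\vartheta)=(q,\vartheta+y_i\rho(q))\quad\text{on the $i$-th annulus,}$$
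and $\phi_y=\operatorname{Id}$ elsewhere. This is an area-preserving action of $\R^g$. The links $\uL_y:=\phi_y(\uL)$ are admissible, and we call them the \textbf{flux translates} of $\uL$. Put
$$\ell(H):=\max_{y\in[0,1]^g}c^{link}_{\uL_y}(H),\qquad \gamma(H):=\ell(H)+\ell(H^{-1})\ge0.$$
The letter $C$ denotes constants which depend only on $\uL$ and $\phi$. Let $S:=\F[U_1^{\pm1},\dots,U_{k+1}^{\pm1}]$.

\begin{thm}\label{thm1}
Let $d>g$ and $d\ge2g-1$, and let $G$ satisfy $(\spadesuit)$. There is a complex $E(G)$ over $S$, assembled from finitely many Floer complexes of flux translates of $\uL$, and a chain map $\CO:\PFC(G)\to E(G)$ with the following properties.
\begin{enumerate}
\item (Extension) Projecting to the Floer complex of $\uL$ and setting $U_1=\dots=U_{k+1}$ turns $\CO$ into $\widetilde{\mathcal{CO}}$ on homology.
\item (Bounded cost) The cost of $\CO$ is at most $C$.
\item (Isomorphism) $\CO$ induces an isomorphism on homology.
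\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $d>g$ and $d\ge2g-1$. For every Hamiltonian $H$ and every $r\ge1$,
\begin{align}
c_d^{pfh}(H^r)&\le r\,\ell(H)+C(1+\|H\|),\label{est1}\\
\ell(H)\le c_d^{pfh}(H)&\le\ell(H)+C(1+\gamma(H)).\label{est2}
\end{align}
Moreover, the sequence $c_d^{pfh}(H^r)/r$ converges, and
\begin{equation}\label{equality}
\mu_d^{pfh}(H)=\max_{y\in[0,1]^g}\mu^{link}_{\uL_y}(H)=\sup_{\uL'\text{ admissible}}\mu^{link}_{\uL'}(H).
\end{equation}
\end{thm}

In particular, the middle term of (\ref{equality}) does not depend on $\uL$, not even on the homology classes of its components. Also, by (\ref{est2}), the PFH spectral norm $c_d^{pfh}(H)+c_d^{pfh}(H^{-1})$ lies between $\gamma(H)$ and $C(1+\gamma(H))$. The next result shows that the range of degrees is optimal.

\begin{thm}\label{thm3}
Let $g<d\le2g-2$. There is an autonomous Hamiltonian $H$ such that $c_d^{pfh}(H^r)=0$ for all $r\ge1$, while $\mu^{link}_{\uL}(H)\le-(d-g)$ for every admissible link $\uL$.
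\end{thm}

\begin{remark}
Like (\ref{chen}), our results concern links with parameter $\eta=0$ in the sense of \cite{Ch1}. We do not know whether $c_d^{pfh}-\sup_{\uL}c^{link}_{\uL}$ is uniformly bounded for $g\ge1$ and $d\ge2g-1$, as it is on the sphere.
\end{remark}

\section{A Heegaard Floer type homology for families}

Until Section \ref{secSharp} we assume $d\ge2g-1$ and keep the notation of Section \ref{secMain}. We take $\mathbf p$ to be one point on each component of $\uL$, outside the annuli.

\subsection{Integer translates}

For $n\in\Z^g$, the map $\phi_n$ is the identity near $\bz$. So each complementary region of $\uL_n$ contains one base point. For a $2$-chain $D$ with boundary away from $\bz$, let $n_{z_j}(D)$ be its multiplicity at $z_j$, and let $n_\bz(D)=\sum_jn_{z_j}(D)$. Since $(k+1)\lambda=1$, there is a $1$-form $\beta$ on $\Sigma\setminus\bz$ such that
\begin{equation}\label{beta}
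\int_D\omega=\int_{\partial D}\beta+\lambda\,n_\bz(D)
\end{equation}
for all such $D$. Its periods on $\partial B_1,\dots,\partial B_k$ vanish. After adding a closed form on $\Sigma$, its periods on the $a_i$ vanish too.

\begin{lemma}\label{lemExact}
Let $n\in\Z^g$. The form $\phi_n^*\beta-\beta$ has a bounded primitive; in particular $\beta|_{\uL_n}=df_n$ for some function $f_n$. The link $\uL_n$ is obtained from $\uL$ by isotopies and handleslides in $\Sigma\setminus\bz$.
\end{lemma}

\begin{proof}
It suffices to treat a basis vector $n=e_i$. Let $D$ be the trace of a closed curve $c$ under $\phi_{te_i}$, $0\le t\le1$. Each crossing of the $i$-th annulus by $c$ contributes $\pm\lambda$ to the area of $D$ and $\pm1$ to $n_\bz(D)$, with the same sign. By (\ref{beta}), $\phi_{e_i}^*\beta-\beta$ has no periods. It vanishes near $\bz$, so its primitive is bounded.

Relative to $\bz$, the map $\phi_{e_i}$ is isotopic to the map which pushes $z_i$ once around $b_i$. Its effect on the link is to move $a_i$ across $z_i$. For $i\le k$ this is a handleslide over $\partial B_i$. For $i=k+1$ it is a sequence of handleslides over the remaining boundary curves of $B_{k+1}$, as in \cite[Proposition 7.1]{OS1}.
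\end{proof}

Thus $(\Sigma,\uL_m,\uL_n,\bz)$ is a pointed Heegaard diagram of $\#^g(S^1\times S^2)$. Let $\T_n=\Sym^d\uL_n\subset\Sym^d\Sigma$. The base points identify the homotopy classes of paths from $\T_m$ to $\T_n$ with $Spin^c$ structures. The class of the torsion $Spin^c$ structure will be called the \textbf{torsion class}. For $m=n$ it contains the constant paths.

A \textbf{generator} for $(\uL_m,\uL_n;G)$ is a $d$-tuple $\bx$ of time-one chords of $G$ which forms a path from $\T_m$ to $\T_n$ in the torsion class. We always perturb $G$, by a term that is as $C^2$-small as we please, so that the chords are nondegenerate and avoid $\bz$. The action is
$$\A(\bx)=\sum_{x\in\bx}\Big(\int_x(\beta+G_t\,dt)+f_m(x(0))-f_n(x(1))\Big).$$
The variables $U_j$ have degree $-2$ and action $-\lambda$.

\subsection{Moduli spaces}\label{secModuli}

A \textbf{domain} $B$ is a disk with boundary punctures and at most one interior puncture. One boundary puncture is the output, and all other punctures are inputs. Each boundary arc is labelled by a link $\uL_n$. A \textbf{Floer datum} consists of a $1$-form $K\in\Omega^1(B,C^\infty(\Sigma))$ and a family of complex structures on $\Sigma$ parametrized by $B$. We require that $K$ vanishes on $T\partial B$, and that on each end the datum is translation invariant with $K=G_t\,dt$ for some Hamiltonian $G$.

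The form $\omega+dK$ defines a horizontal distribution on $B\times\Sigma$. The datum determines an almost complex structure which preserves the horizontal and vertical distributions and makes the projection to $B$ holomorphic. The horizontal part $R$ of $\omega+dK$ is the \textbf{curvature}. Put $\|R\|=\int_B\max_\Sigma|R|$.

A \textbf{multisection} is a holomorphic curve $u$ in $B\times\Sigma$ of degree $d$ over $B$, with no component in a fiber. Over each boundary arc it has exactly one boundary arc on each component of the labelling link. It is asymptotic to generators at the boundary punctures, and to a PFH generator at the interior puncture. Let $I(u)$ be its ECH index for the fixed domain $B$, and let $n_{z_j}(u)$ be its intersection number with $B\times\{z_j\}$. We count $u$ with weight $\prod_jU_j^{n_{z_j}(u)}$.

In the torsion class, a periodic domain $D$ has index $2n_\bz(D)$ \cite{OS1,OS2}. Hence the generators carry a $\Z$-grading. With the normalization given in Section \ref{secTop}, we have
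\begin{align}
I(u)&=\sum\deg(\text{inputs})-\deg(\text{output})+2n_\bz(u),\label{index}\\
-d\|R\|\le\int u^*(\omega+dK)&=\sum\A(\text{inputs})-\A(\text{output})+\lambda n_\bz(u).\label{energy}
\end{align}
The equality in (\ref{energy}) is Stokes's theorem and (\ref{beta}). The inequality holds because the vertical energy is nonnegative.

A PFH input $(\alpha,Z)$ enters these formulas with action $\mathbb A_G(\alpha,Z)$ and with its grading lowered by $d$. In this case $n_{z_j}(u)$ is computed after gluing $-Z$ to $u$, so that the resulting chain ends on $S^1\times\mathbf p$. Classes in $H_1(S^1)\otimes H_1(\Sigma)$ change none of these quantities, and $T$ corresponds to $\prod_jU_j^{-1}$.

We use families of domains with Floer data, parametrized by compact manifolds with corners $\mathcal P$. The data are chosen inductively, compatibly with breaking, as in \cite[\S9]{Se2}. The datum at the interior puncture may vary with the parameter only through pullback by symplectomorphisms of $\Sigma$.

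\begin{prop}\label{propModuli}
After an arbitrarily small perturbation of the data, there are finitely many multisections with given asymptotics and $I+\dim\mathcal P=0$. Those with $I+\dim\mathcal P=1$ form a $1$-manifold. In each relative homology class, its number of ends equals modulo $2$ the number of rigid configurations arising from a boundary face of $\mathcal P$, from the breaking of a strip, or from the PFH differential.
\end{prop}

\begin{proof}
For $\dim\mathcal P\le1$ and no additional inputs, this is proved in \cite[\S\S2.3, 4.2, 4.3]{Ch1}. Additional boundary punctures are treated in \cite[\S10]{Li}. The same steps apply for any $\mathcal P$, as follows.

Every component of a multisection surjects onto $B$, so it has boundary. The boundary condition then makes the multisection simple, and generic data are regular. The ECH index inequality \cite[Theorems 4.5.13 and 5.6.9]{CGH} gives
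$$I(u)\ge\operatorname{ind}(u)+2\delta(u)\ge-\dim\mathcal P+2\delta(u),$$
where $\delta$ counts singular points. Also $I\equiv\operatorname{ind}$ modulo $2$. So when $I+\dim\mathcal P\le1$, the curve is embedded, has $I=\operatorname{ind}$, and satisfies the partition conditions. Formulas (\ref{index}) and (\ref{energy}) bound its area. Compactness for holomorphic currents leaves finitely many relative homology classes, and the adjunction formula then bounds the genus.

In a limit, a component in a fiber is a positive sum of complementary regions of a link. Each region contributes $2$ to the ECH index \cite[\S\S2.1, 4.1]{Ch1}. A fiber component or a node would therefore leave a multisection of negative expected dimension, and neither occurs. What remains is the listed breaking, with connectors in the PFH case.

For PFH breaking we use the gluing theorem of \cite{HT1}, in the form given in \cite[\S6.5]{CGH} and \cite[\S4.3]{Ch1}. After applying a parameter-dependent symplectomorphism of $\Sigma$, the datum on the cylindrical end is constant. The parameters then enter only the linearized operator of the lower level, which is surjective, and the obstruction bundle is unchanged.
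\end{proof}

The one case not covered is that of translation-invariant strips, where a boundary bubble can be attached to trivial strips. Each of the two sides contributes $\sum_jU_j$ to $\partial^2$ \cite[Theorem 5.5]{OS2}, so these terms cancel. We obtain complexes $CF(\uL_m,\uL_n;G)$ of free $S$-modules, with continuation maps and polygon products. The \textbf{unit} is the count over a disk with no input, and multiplication by it is homotopic to a continuation map. For $m=n$, setting all $U_j$ equal to $U$ gives the cylindrical complex of Theorem \ref{known}, which computes $c^{link}_{\uL_n}(G)$.

\paragraph{Twisted coefficients} Let $\Gamma=H_1(\Sigma;\Z)=\pi_1(\Sym^d\Sigma)$. An $\F[\Gamma]$-module $V$ is a local system on $\Sym^d\Sigma$. A multisection defines a continuous map $B\to\Sym^d\Sigma$. If $B$ has a distinguished path from one input to the output, we can count $u$ together with the parallel transport along this path. Using the midline of the strip, and a line $\R\times\{t\}$ in the cylinder, we get complexes $CF(\uL_m,\uL_n;G;V)$ and $\PFC(G;V)$. The latter comes from the version of PFH in which $Z$ is not reduced modulo $H_1(S^1)\otimes H_1(\Sigma)$ \cite{EH}. Both are exact functors of $V$. We omit $V$ when $V=\F$.

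\subsection{Top generators}\label{secTop}

Fix small Hamiltonians $F_{mn}$ for the pairs $(\uL_m,\uL_n)$, and Floer data on the disks all of whose ends carry these Hamiltonians. We take these \textbf{auxiliary data} to be equivariant under $\Z^g$, with $K=0$ near $\bz$. Then $n_{z_j}(u)\ge0$, so the complexes and their operations $\mu$ are defined over $\F[U_1,\dots,U_{k+1}]$. We denote these complexes by $CF^-(\uL_m,\uL_n)$.

By Lemma \ref{lemExact}, the standard facts on handleslide equivalent curves apply \cite{OS1,OS2}, \cite[\S8]{MO}. The homology of $CF^-(\uL_m,\uL_n)$ is $H_*(\T^g)\otimes\F[U]$, with every $U_j$ acting as $U$. It has a unique nonzero class $\theta_{mn}$ of highest degree, and
$$\theta_{lm}\cdot\theta_{mn}=\theta_{ln}.$$
We normalize the gradings so that $\deg\theta_{mn}=0$ and continuation maps have degree $0$. The class $\theta_{nn}$ is the unit. Hence multiplication by $\theta_{mn}$, on either side, is an isomorphism on Floer homology for every $G$ and $V$.

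Give $\Z^g$ the product order. A \textbf{flag} is a sequence $\bn=(n_0<\dots<n_p)$, $p\ge0$, contained in a translate of $\{0,1\}^g$. Given elements $\Theta_\bn$ for $p\ge1$, put
$$\Theta[\bn]=\sum_{0=i_0<\dots<i_s=p}\Theta_{n_{i_0}\dots n_{i_1}}\otimes\dots\otimes\Theta_{n_{i_{s-1}}\dots n_{i_s}}.$$
For $p=0$ this is the empty tensor. The next lemma is an equivariant form of \cite[Lemma 8.6]{MO}.

\begin{lemma}\label{lemTheta}
There is a $\Z^g$-equivariant choice of elements $\Theta_\bn\in CF^-(\uL_{n_0},\uL_{n_p})$ of degree $p-1$, such that $\Theta_{n_0n_1}$ represents $\theta_{n_0n_1}$ and
\begin{equation}\label{MC}
\mu(\Theta[\bn])=\sum_{0<i<p}\Theta_{\bn\setminus n_i}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $p$, treating one flag in each $\Z^g$-orbit. Equation (\ref{MC}) asks that $\partial\Theta_\bn$ be a certain chain of degree $p-2$. This chain is a cycle, by the $A_\infty$ relations and the induction hypothesis. For $p=2$ its class is $\theta_{n_0n_1}\theta_{n_1n_2}+\theta_{n_0n_2}=0$. For $p\ge3$ the homology vanishes in degree $p-2$.
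\end{proof}

There are finitely many orbits of flags, so these fixed chains have action at most $C$.

We also need a model for $m=n=0$. Let $F_{00}$ restrict to a perfect Morse function on each component of $\uL$. For almost complex structures stretched around the disks $B_1,\dots,B_k$, the stabilization formula \cite[Proposition 6.5]{OS2} gives
\begin{equation}\label{model}
CF(\uL,\uL;F_{00})=H_*(\T^g)\otimes\bigotimes_{j=1}^k\langle\xi_j^+,\xi_j^-\rangle\otimes S,\qquad\partial\xi_j^-=v_j\xi_j^+,\qquad v_j:=U_j+U_{k+1}.
\end{equation}
This is a Koszul complex. Its homology is $H_*(\T^g)\otimes\xi_1^+\cdots\xi_k^+\otimes\F[U^{\pm1}]$, and the unit is $[\T^g]\otimes\xi_1^+\cdots\xi_k^+$. In particular, \textbf{setting all $U_j$ equal to $U$ is injective on homology.}

\subsection{The family complex}\label{secFamily}

Let $N\ge2$, and divide $\R^g$ into cubes with vertices in $\frac1N\Z^g$. For a closed cube $\sigma$ of any dimension, let $y_\sigma$ be its center, and let
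$$Q(\sigma)=\{n\in\Z^g:\sigma+n\subset[0,1]^g\}.$$
This set is the vertex set of a face of a unit cube, so it has a least and a greatest element. If $\sigma'\le\sigma$, meaning that $\sigma'$ is a face of $\sigma$, then $Q(\sigma)\subset Q(\sigma')$.

For a flag $\bn$ in $Q(\sigma)$, put
$$E_{\sigma,\bn}=CF(\uL_{n_0},\uL_{n_p};G\circ\phi_{y_\sigma};V),$$
with the degree lowered by $\dim\sigma+p$. For $m\in\Z^g$, the map $\phi_{-m}$ identifies $E_{\sigma,\bn}$ with $E_{\sigma+m,\bn-m}$; on $V$ it acts by transport along the isotopy $\phi_{-tm}$. We make all choices equivariantly, and define
$$E(G;V)=\Big(\prod_{\sigma,\bn}E_{\sigma,\bn}\Big)^{\Z^g}.$$
This is the finite direct sum of the $E_{\sigma,\bn}$ with $n_0=0$. For these, $\sigma\subset[0,1]^g$ and $n_p\in\{0,1\}^g$. We define the action using these representatives.

\paragraph{The differential} The points $y_\sigma$ are the critical points of $-\sum_i\cos(2\pi Ny_i)$. For $\sigma'\le\sigma$, the parametrized ascending gradient lines from $y_{\sigma'}$ to $y_\sigma$ form a manifold of dimension $\dim\sigma-\dim\sigma'$. Consider such a line together with a strip which has extra boundary inputs, called \textbf{side inputs}. Let $\mathcal P$ be the space of these pairs modulo simultaneous translation, compactified by breaking and by collisions of side inputs.

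To each point of $\mathcal P$ we assign, compatibly with breaking, a map $y:B\to\sigma$ which equals $y_{\sigma'}$ on the input end of the strip and $y_\sigma$ on the output end. Such maps exist because $\sigma$ is convex. We choose them once for the faces of the unit cube, and rescale by $1/N$. Up to a small perturbation, the Floer datum is
\begin{equation}\label{datum}
K=(G_\tau\circ\phi_y)\,d\tau+K_0.
\end{equation}
Here $\tau$ increases from $0$ to $1$ across the strip, and is locally constant near $\partial B$ and near the side inputs. The form $K_0$ is independent of $G$ and $N$. It agrees with the auxiliary data at the side inputs, and is supported near them, away from the support of $d\tau$.

Let $\mu_{\sigma'\sigma}$ be the resulting operation; for $\sigma'=\sigma$ and no side inputs it is the Floer differential. Define $D=M+\delta$ by
\begin{align*}
(Mx)_{\sigma,\bn}&=\sum_{\sigma'\le\sigma}\ \sum_{0\le i\le j\le p}\mu_{\sigma'\sigma}\big(\Theta[n_0\dots n_i],\,x_{\sigma',n_i\dots n_j},\,\Theta[n_j\dots n_p]\big),\\
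(\delta x)_{\sigma,\bn}&=\sum_{0<i<p}x_{\sigma,\bn\setminus n_i}.
\end{align*}

\begin{lemma}\label{lemD}
We have $D^2=0$. If $N$ is large enough, depending on $G$, then $D$ has cost at most $C$.
\end{lemma}

\begin{proof}
By Proposition \ref{propModuli}, $M^2$ equals the sum of the terms in which consecutive side inputs break off in an auxiliary disk. By (\ref{MC}), these are the terms of $M$ with an interior vertex of one factor $\Theta$ deleted. The same terms remain in $\delta M+M\delta$, because deletions inside the flag of $x$ occur twice. Since $\delta^2=0$, we get $D^2=0$.

The first term of (\ref{datum}) has curvature $\sum_i\partial_{y_i}(G_\tau\circ\phi_y)\,dy_i\wedge d\tau$, whose norm is at most $C\|G\|_{C^1}/N$. The curvature of $K_0$ and the actions of the $\Theta_\bn$ are at most $C$. By Lemma \ref{lemExact}, passing to the representative with $n_0=0$ changes actions by at most $C$. Now apply (\ref{energy}).
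\end{proof}

The mesh $1/N$ depends on the Hamiltonians under consideration, but $C$ does not. We always take $N$ so large that the curvature caused by the variation of $y$ has norm at most $1$.

\paragraph{Continuation maps} If we do not divide by translation, and let the Hamiltonian change from $G$ at the input to $G'$ at the output, then the formula for $M$ defines a map $E(G)\to E(G')$. It is a chain map by the argument of Lemma \ref{lemD}. It is triangular with respect to $\dim\sigma+p$, with ordinary continuation maps on the diagonal. Hence it is a quasi-isomorphism, and it remains one after any change of the coefficient ring $S$. We need two cases.
\begin{enumerate}[label=(\roman*)]
\item If $\|G-G'\|\le1$, we interpolate linearly. The cost is at most $C$.
\item If $G=H^j$ and $G'=H^{j+1}$, we replace the first term of (\ref{datum}) by $\chi\cdot(H_\tau\circ\phi_y)\,d\tau$. Now $\tau$ is real-valued. It runs from $0$ to $j$ across the input and from $-1$ to $j$ across the output. It equals $j$ near the side $t=1$, and near the side $t=0$ it is a monotone function of $s$. The function $\chi(t)$ cuts off the form near $t=0$. The term containing $d\chi$ has curvature of norm at most $\|H\|$. So the cost is at most $C(1+\|H\|)$, \textbf{independently of $j$}.
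\end{enumerate}

\section{Closed-open morphisms}

Let $G$ satisfy $(\spadesuit)$. Consider a disk punctured at its center, with one output and some side inputs. Its distinguished path is the radius from the center to the output. For a cube $\sigma$, consider pairs consisting of such a disk and a half-infinite ascending gradient line converging to $y_\sigma$. Let $\mathcal P$ be the compactified space of these pairs, and let $y_0\in\sigma$ denote the initial point of the gradient line.

We use the datum (\ref{datum}), where now $y:B\to\sigma$ equals $y_0$ on the cylindrical end and $y_\sigma$ on the output end. The map $\tau$ takes values in $\R/\Z$. It equals $t$ on the cylindrical end, is $0$ near $\partial B$ and the side inputs, and is as before on the output end. On the cylindrical end, the datum is the pullback by $\phi_{y_0}$ of the one defining $\PFC(G)$. The isotopy $\phi_{ty_0}$ identifies its PFH complex with $\PFC(G;V)$. This identification preserves actions, since the isotopy fixes $\mathbf p$.

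Let $co_\sigma$ be the resulting operation, and define
$$\CO:\PFC(G;V)\to E(G;V),\qquad(\CO\zeta)_{\sigma,\bn}=co_\sigma(\zeta;\Theta[\bn]).$$
This map lowers the grading by $d$, is linear over $\F[T^{\pm1}]$, and is natural in $V$.

\begin{lemma}\label{lemCO}
$\CO$ is a chain map, and its cost is at most $C$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{propModuli}. Breaking at the interior puncture gives $\CO\partial$. Breaking at the output, in which a strip may take with it some side inputs and a piece of the gradient line, gives $M\,\CO$. Auxiliary disks give $\delta\,\CO$, by (\ref{MC}). The cost is estimated as in Lemma \ref{lemD}.
\end{proof}

Let $\pi:E(G;V)\to CF(\uL,\uL;G;V)$ be the projection to the summand with $\sigma=\{0\}$ and $\bn=(0)$. It is a chain map. The component $\pi\,\CO$ counts curves for the flat datum $G_\tau\,d\tau$ with boundary on $\uL$. This is the closed-open cobordism of \cite[\S4.1]{Ch1}, written in the trivialization given there. So, with all $U_j$ set equal to $U$, it induces $\widetilde{\mathcal{CO}}$. This proves the first two properties in Theorem \ref{thm1}.

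\begin{lemma}\label{lemUnit}
For $j\ge0$, the map $\pi\,\CO$ sends the class $U^j\mathfrak e$ to $U_1^j$ times the unit.
\end{lemma}

\begin{proof}
For $j=0$, this follows from Theorem \ref{known} and the injectivity observed after (\ref{model}). It remains to show that $\pi\,\CO\circ U$ is homotopic to $U_1\,\pi\,\CO$.

Consider multisections with $I=2$ which pass through $(w,z_1)$, where $w$ moves along a generic ray from the interior puncture to a boundary point of $B$. They form a $1$-manifold. Breaking at an interior value of $w$ gives the homotopy terms. As $w$ enters the puncture we obtain $\pi\,\CO\circ U$, by the gluing argument of \cite[\S2.5]{HT2}. As $w$ reaches the boundary, a fiber component through $z_1$ must form, because $z_1\notin\uL$. Its index is at most $2$, so it is the disk $B_1$ with multiplicity one, and the rest of the curve has $I=0$. The disk is embedded and regular, and each such configuration gives one end. These ends contribute $U_1\,\pi\,\CO$.

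There are no other ends. A closed fiber has index $2(k+1)\ge4$. A disk bubble elsewhere would leave a rigid multisection meeting the ray of points $(w,z_1)$, which does not happen generically.
\end{proof}

\section{Computations}

Let $\I=\Fun(\Gamma)$ be the module of all functions $\Gamma\to\F$. The constant functions give an inclusion $\F\subset\I$. We compute the homology of $E(G;\I)$, and deduce the rest of Theorem \ref{thm1} from it.

\subsection{Twisted homology of the family}

Let $\Gamma'=\Gamma/\langle a_1,\dots,a_g\rangle$, which has basis $b_1,\dots,b_g$. Let $\Pi_n$ be the set of components of the preimage of $\T_n$ in the universal cover of $\Sym^d\Sigma$. It is a torsor over $\Gamma'$. Lifting the paths in the torsion class gives equivariant bijections $\iota_{mn}:\Pi_m\to\Pi_n$.

A chain with coefficients in $\I$ is an $S$-linear combination of functions on the lifted generators. A lifted strip stays on fixed lifts of the two tori. Therefore $CF(\uL_m,\uL_n;G;\I)$ is a complex of modules over the ring $\Fun(\Pi_m)$, which we identify with $\Fun(\Pi_n)$ by $\iota_{mn}$. For the same reason, continuation maps and multiplication by the $\theta$'s are linear over this ring.

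\begin{lemma}\label{lemFiber}
The homology of $CF(\uL,\uL;G;\I)$ is $\Fun(\Pi_0)\otimes\F[U^{\pm1}]$, with every $U_j$ acting as $U$. The image of the untwisted unit is the constant function $1$.
\end{lemma}

\begin{proof}
We may use the model (\ref{model}). Filter by the total power of the $U_j$. The strips with $n_\bz=0$ are the thin bigons, which give the Morse differential of $\T_0$ with coefficients in $\I$. The homology of $\T^g=a_1\times\dots\times a_g$ with these coefficients is the locally finite homology of $\Pi_0\times\R^g$. So the first page is
$$\Fun(\Pi_0)\otimes[\T^g]\otimes\bigotimes_j\langle\xi_j^+,\xi_j^-\rangle\otimes S.$$
It is generated over $\Fun(\Pi_0)$ by the image of the untwisted first page. Hence its differential is the Koszul differential in (\ref{model}). The second page is the module in the statement, and it lies in even degrees.
\end{proof}

\begin{lemma}\label{lemMonodromy}
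Lift $\phi_{-e_i}$ to the universal cover by its isotopy. Then $\phi_{-e_i}\circ\iota_{0,e_i}:\Pi_0\to\Pi_0$ is the translation by $\pm b_i$.
\end{lemma}

\begin{proof}
The paths $t\mapsto\phi_{te_i}(\bx)$, $\bx\in\T_0$, determine a homotopy class $\mathfrak h$ of paths from $\T_0$ to $\T_{e_i}$. Up to sign, our map is the translation by the difference $\epsilon\in\Gamma'$ between $\mathfrak h$ and the torsion class.

Let $D_l$ be the periodic domain traced out by $a_l$ under the isotopy. In the class $\mathfrak h$ it has index $0$, because it is represented by an annulus over which the tangent spaces of the tori $\T_{te_i}$ form a totally real subbundle. In the torsion class its index is $2n_\bz(D_l)=\pm2\delta_{il}$. By \cite[Lemma 2.19 and Theorem 4.9]{OS1}, the two indices differ by $\pm2\,\epsilon\cdot a_l$. Thus $\epsilon\cdot a_l=\pm\delta_{il}$ for all $l$, and $\epsilon=\pm b_i$.
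\end{proof}

\begin{prop}\label{propTwisted}
The projection $\pi$ maps $H_*(E(G;\I))$ isomorphically onto the submodule $1\otimes\F[U^{\pm1}]$ of the homology in Lemma \ref{lemFiber}.
\end{prop}

\begin{proof}
Filter by $\dim\sigma$. For a fixed cube, filter $\bigoplus_\bn E_{\sigma,\bn}$ by $p$. Multiplication by the $\theta$'s identifies the homology of each summand with that of the pair formed by the least and greatest elements of $Q(\sigma)$. The first page is then the cochain complex of the nerve of $Q(\sigma)$ with constant coefficients, and this nerve is contractible. So for each $n\in Q(\sigma)$, the projection from $\bigoplus_\bn E_{\sigma,\bn}$ to $E_{\sigma,(n)}$ is a quasi-isomorphism. The projections $x_m,x_n$ of one class satisfy $x_m\theta_{mn}=\theta_{mn}x_n$ for $m<n$.

A face of codimension one is joined to $\sigma$ by a single gradient line, which gives a continuation map. So the first page for the filtration by $\dim\sigma$ is the cellular cochain complex of $\R^g/\Z^g$, with coefficients in a local system whose fiber is $\Fun(\Pi_0)\otimes\F[U^{\pm1}]$.

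The monodromy in the $i$-th direction, or its inverse, is conjugation by $\theta_{0,e_i}$ followed by $\phi_{-e_i}$. In each even degree it is an automorphism of a free $\Fun(\Pi_0)$-module of rank one, semilinear for the translation in Lemma \ref{lemMonodromy}. The only unit of $\Fun(\Pi_0)$ is $1$. Hence the monodromy is the translation by $\pm b_i$. The second page is therefore
$$H^*(\Z^g;\Fun(\Z^g))\otimes\F[U^{\pm1}]=H^*(\R^g;\F)\otimes\F[U^{\pm1}].$$
It is concentrated in the column $\dim\sigma=0$, where it consists of the constant functions.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Only the third property remains. Let $t_1,\dots,t_{2g}$ be a basis of $\Gamma$. For a complex $X$ of $\F[\Gamma]$-modules, let $\mathsf K(X)=X\otimes\bigwedge^*\F^{2g}$ be the Koszul cochain complex of the operators $t_i-1$. The functor $\mathsf K$ preserves quasi-isomorphisms, and $\F\to\mathsf K(\I)$ is a resolution. By exactness in $V$, the natural maps
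\begin{equation}\label{koszul}
\PFC(G)\to\mathsf K(\PFC(G;\I)),\qquad E(G)\to\mathsf K(E(G;\I))
\end{equation}
are quasi-isomorphisms. They commute with $\CO$.

Let $W$ be the free $\F[T^{\pm1}]$-module of rank $k+1$, with zero differential and trivial $\Gamma$-action. Map its basis to cycles representing $\mathfrak e,U\mathfrak e,\dots,U^k\mathfrak e$. We get $\Gamma$-equivariant chain maps
$$W\to\PFC(G)\subset\PFC(G;\I)\xrightarrow{\ \CO\ }E(G;\I).$$
The elements $1,U,\dots,U^k$ form a basis of $\F[U^{\pm1}]$ over $\F[T^{\pm1}]$. So by Lemmas \ref{lemUnit} and \ref{lemFiber} and Proposition \ref{propTwisted}, the composition is a quasi-isomorphism. Applying $\mathsf K$ and (\ref{koszul}), we find that the composition
$$W\otimes{\textstyle\bigwedge^*}\F^{2g}\to\PFH(G)\to H_*(E(G))$$
is an isomorphism. Thus $\CO$ is surjective on homology, and its target has rank $2^{2g}(k+1)$ over the graded field $\F[T^{\pm1}]$.

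To bound the rank of $\PFH(G)$, replace $G$ by a small perfect Morse function. A PFH generator then consists of $j$ distinct saddles, and of $d-j$ further points shared between the maximum and the minimum. Since $d\ge2g-1$, the number of generators is
$$\sum_{j=0}^{2g}\binom{2g}j(d-j+1)=2^{2g}(d-g+1)=2^{2g}(k+1).$$
Hence the surjection is an isomorphism.
\end{proof}

Link spectral invariants are defined over $\F[U^{\pm1}]=S/(v_1,\dots,v_k)$. To use them we pass to a finite thickening of this ring. Put $N_j=2^{j-1}(2g+1)$, and define
$$\bar S=S/(v_1^{N_1},\dots,v_k^{N_k}),\qquad\bar E(G)=E(G)\otimes_S\bar S.$$

\begin{corollary}\label{corInj}
If $G$ satisfies $(\spadesuit)$, the map $\PFH(G)\to H_*(\bar E(G))$ is injective.
\end{corollary}

\begin{proof}
Each $v_j$ annihilates $H_*(E(G;\I))$. The Koszul complex in (\ref{koszul}) has $2g+1$ columns, so $v_j^{2g+1}$ annihilates $H_*(E(G))$. If $v\in S$ acts injectively on a complex $X$ and annihilates its homology, there is an exact sequence of $S$-modules
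$$0\to H(X)\to H(X/vX)\to H(X)\to0.$$
So $H(X)$ injects into $H(X/vX)$, and the square of any annihilator of $H(X)$ annihilates $H(X/vX)$. Apply this successively with $v=v_1^{N_1},\dots,v_k^{N_k}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

For $n\in\{0,1\}^g$, put $C_n(G)=CF(\uL,\uL_n;G)\otimes_S\F[U^{\pm1}]$. The ring $\bar S$ is free over $\F[U_{k+1}^{\pm1}]$, with a finite basis of monomials $v^\nu$. So $\bar E(G)$ is a direct sum of \textbf{blocks}
$$v^\nu\cdot C_{n_p}(G\circ\phi_{y_\sigma}),\qquad y_\sigma\in[0,1]^g,$$
indexed by triples $(\sigma,\bn,\nu)$ with $n_0=0$. The \textbf{level} of a block is $\dim\sigma+p+|\nu|$. It lies between $0$ and $L:=2g+\sum_jN_j$. The number of blocks depends on the mesh, but $L$ depends only on $g$ and $d$.

The differential and the continuation maps are triangular. Their diagonal parts are the ordinary differentials and continuation maps of the blocks, and their remaining parts strictly raise the level.

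\begin{lemma}\label{lemBlock}
Let $y\in[0,1]^g$, $n\in\{0,1\}^g$ and $0<\varepsilon\le1$. Write $C^j=C_n(H^j\circ\phi_y)$. If the perturbations are small enough, the following hold.
\begin{enumerate}[label=(\alph*)]
\item A nonzero chain of degree $i$ in $C^0$ has action within $C$ of $\lambda i/2$.
\item For the continuation map $f:C^j\to C^{j+1}$, there is a map $\kappa$ of cost at most $C(1+\|H\|)$ such that $f+\partial\kappa+\kappa\partial$ has cost at most $\ell(H)+\varepsilon$.
\item A cycle $x\in C^{-1}$ of degree $i$ with $\A(x)<\lambda i/2-\ell(H)-C$ bounds a chain of action at most $\A(x)+\gamma(H)+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The generators are short chords near the fixed compact set $\T_0\cap\T_n$. Their actions are bounded. Two generators near the same point are joined by a small strip with $n_\bz=0$ and bounded index, so the degrees are bounded as well. Multiplication by $U$ does not change $\A-\frac\lambda2\deg$.

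(b) We define products by forms $(H_\tau\circ\phi_y)\,d\tau$, where $\tau$ is real-valued and is an integer near each boundary arc. These forms are flat. By (\ref{energy}), the action of a product is at most the sum of the actions of the factors, up to an arbitrarily small error.

The unit of $C_0(H\circ\phi_y)$ has spectral invariant $c^{link}_{\uL_y}(H)\le\ell(H)$. Choose a cycle $w$ representing it, with $\A(w)\le\ell(H)+\varepsilon/2$. Multiplication by $w$ has cost at most $\ell(H)+\varepsilon$. We show that it is homotopic to $f$ by a homotopy of the required cost.

In the datum for $f$, pinch off the part of the side $t=0$ along which $\tau$ varies. This leaves a flat triangle, and a disk with no input which carries all the curvature. During the deformation the curvature has norm at most $C\|H\|$. So $f$ is homotopic to multiplication by the unit cycle $e\in C_0(H\circ\phi_y)$ defined by this disk. The cost of the homotopy, and $\A(e)$, are at most $C(1+\|H\|)$.

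It remains to find a chain $h$ with $\partial h=e+w$ and $\A(h)\le C(1+\|H\|)$, since we can then add multiplication by $h$ to the homotopy. Let $f'$ and $f''$ be continuation maps from $C_0(H\circ\phi_y)$ to $C_0(0)$ and back, and write $f''f'+\operatorname{Id}=\partial\kappa'+\kappa'\partial$. These three maps have cost at most $C(1+\|H\|)$. We have $f'(e+w)=\partial h'$ for a chain $h'$ of degree $1$, and $\A(h')\le C$ by (a). Take $h=f''h'+\kappa'(e+w)$.

(c) Let $w$ be as in (b), and choose $w'$ in the same way for $H^{-1}$. The action of $w\cdot x\in C^0$ is below the range allowed by (a), so $w\cdot x=0$. The associativity homotopy is also defined by flat data. So $(w'\cdot w)\cdot x$ bounds a chain of action at most $\A(x)+\gamma(H)+C$. By (a), $w'\cdot w$ differs from the unit cycle of $C_0(0)$ by the boundary of a chain of action at most $C$. Multiplication by that unit cycle is homotopic to the identity, with a homotopy of cost at most $C$. Adding the three resulting primitives gives a primitive of $x$.
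\end{proof}

\begin{prop}\label{propLower}
Fix $H$ and $r\ge1$, and take the mesh and the perturbations small enough. If a cycle $x\in\bar E(H^{-r})$ of degree $i$ is not a boundary, then
$$\A(x)\ge\frac{\lambda i}2-r\,\ell(H)-C(1+\|H\|).$$
If $r=1$, then also $\A(x)\ge\frac{\lambda i}2-\ell(H)-C(1+\gamma(H))$.
\end{prop}

\begin{proof}
For $-r\le j<0$, let $f_j:\bar E(H^j)\to\bar E(H^{j+1})$ be the continuation map. Let $\kappa_j$ be the block diagonal map given by Lemma \ref{lemBlock}(b), with $\varepsilon=1/r$. Write
$$f_j+D\kappa_j+\kappa_jD=\Delta_j+O_j,$$
where $\Delta_j$ is block diagonal and $O_j$ strictly raises the level. This map is a quasi-isomorphism. The cost of $\Delta_j$ is at most $\ell(H)+1/r$. By Section \ref{secFamily}, the cost of $O_j$ is at most $C(1+\|H\|)$.

Expand the composition
$$\Phi=(\Delta_{-1}+O_{-1})\circ\dots\circ(\Delta_{-r}+O_{-r}):\bar E(H^{-r})\to\bar E(0).$$
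Every term with more than $L$ factors $O_j$ vanishes. Since $|\ell(H)|\le d\|H\|$, the cost of $\Phi$ is at most $r\,\ell(H)+C(1+\|H\|)$. The chain $\Phi(x)$ is nonzero, because $\Phi$ is a quasi-isomorphism. By Lemma \ref{lemBlock}(a), its action is at least $\lambda i/2-C$. This proves the first inequality.

Now let $r=1$, and suppose that $\A(x)<\lambda i/2-\ell(H)-C$. The components of $x$ of lowest level are cycles in their blocks. By Lemma \ref{lemBlock}(c), they are the block differentials of a chain $x'$ with $\A(x')\le\A(x)+\gamma(H)+C$. The cycle $x+Dx'$ is supported in strictly higher levels. By Lemma \ref{lemD}, its action is at most $\A(x)+\gamma(H)+C$. If the second inequality failed for a large enough constant, we could take this step $L+1$ times and conclude that $x$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $G$ satisfying $(\spadesuit)$ with $\|G-H^{-r}\|\le1$. Then choose one mesh which is small enough for $G$ and for Proposition \ref{propLower}. The composition
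$$\PFC(G)\to\bar E(G)\to\bar E(H^{-r})$$
has cost at most $C$, and by Corollary \ref{corInj} it is injective on homology. By Proposition \ref{propLower}, every nonzero class in $\PFH_{-d}(G)$ has spectral invariant at least $-r\,\ell(H)-C(1+\|H\|)$. Now (D) and $\|G^{-1}-H^r\|\le1$ give (\ref{est1}). The second part of Proposition \ref{propLower} gives the upper bound in (\ref{est2}) in the same way. The lower bound is (\ref{chen}).

Fix $s\ge1$ and apply (\ref{est1}) to $H^s$. Since $|c_d^{pfh}(H^{r+1})-c_d^{pfh}(H^r)|\le d\|H\|$, we obtain
$$\limsup_{r\to\infty}\frac{c_d^{pfh}(H^r)}r\le\frac{\ell(H^s)}s.$$
The functions $y\mapsto2^{-j}c^{link}_{\uL_y}(H^{2^j})$ are continuous on $[0,1]^g$. By subadditivity they decrease to $\mu^{link}_{\uL_y}(H)$. Let $a$ be the limit of their maxima. The sets on which they are at least $a$ are compact, nonempty and nested. So there is a point $y$ with $\mu^{link}_{\uL_y}(H)\ge a$. Together with (\ref{chen}), this gives
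$$\limsup_{r\to\infty}\frac{c_d^{pfh}(H^r)}r\le a\le\mu^{link}_{\uL_y}(H)\le\sup_{\uL'}\mu^{link}_{\uL'}(H)\le\liminf_{r\to\infty}\frac{c_d^{pfh}(H^r)}r.$$
Hence the limit exists and (\ref{equality}) holds.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{secSharp}

We use the PFH cobordism maps of \cite[Theorem 1]{Ch0} and \cite[Appendix B]{Ch1}. They are defined by Seiberg-Witten theory through the isomorphism of \cite{LT}, and they satisfy the composition rule and homotopy invariance. Either end may be empty, in which case its group is $\F$. We fix a reference class $Z_{ref}$ in the cobordism $(X,\Omega)$, and take the summand of the map belonging to the class of $Z_{ref}$ in $H_2(X,\partial X)$. We need two more properties.
\begin{enumerate}[label=\textbf{C.\arabic*}]
\item\label{C1} Fix a compatible almost complex structure which is admissible and generic on the ends. Then the map is induced by a chain map with the following property. If its coefficient from $(\alpha_+,Z_+)$ to $(\alpha_-,Z_-)$ is nonzero, there is a broken holomorphic current from $\alpha_+$ to $\alpha_-$ with ECH index $0$ and with the same area as $Z_++Z_{ref}-Z_-$.
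\item\label{C2} Suppose that two cobordisms, glued along $S^1\times\Sigma$, form a closed manifold with $b^+>1$. Then the composition of their maps is the sum modulo $2$ of the Seiberg-Witten invariants $SW(\mathfrak s_\Omega+A)$. Here $\mathfrak s_\Omega$ is the canonical $Spin^c$ structure, and $A$ runs over the coset of the image of $H_1(S^1)\otimes H_1(\Sigma)$ which contains the glued reference class. This is the composition rule for non-exact perturbations; see \cite[Chapter VIII]{KM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step 1: the Hamiltonian.} Take an annulus $\mathcal N=[0,A_0]\times\R/\Z\subset\Sigma$ with non-separating core and $\omega=dq\wedge d\vartheta$. Choose it, and a small $\delta>0$, so that $A_0-2\delta>1-\lambda$. Let $\rho_0\ge0$ be supported in $(0,\delta)$ with integral $1$, and let $\rho_1(q)=\rho_0(q-A_0+\delta)$. Define $H=H(q)$ by $H'=\rho_1-\rho_0$ on $\mathcal N$, and $H=0$ outside $\mathcal N$. Then $H\le0$, and $H=-1$ on an annulus of area greater than $1-\lambda=k\lambda$.

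Given an admissible link, a Hamiltonian isotopy moves its $k$ disks into the latter annulus. By (\ref{control}), $\mu^{link}_{\uL}(H)\le-k$. By monotonicity, $c_d^{pfh}(rH)\le0$. It remains to show that $c_d^{pfh}(rH)\ge0$.

\textbf{Step 2: a flat fibration.} Let $\psi_i^t$ be the symplectic flow of the closed form $\rho_i\,dq$, so that $\varphi_{tH}=\psi_1^t\psi_0^{-t}$. In $\Sigma\setminus\mathcal N$ choose a subsurface $\Sigma'$ of genus $g-1$ with one boundary circle. Take $\mathbf p$ in a small disk disjoint from $\mathcal N\cup\Sigma'$.

Slide the annulus $\{0\le q\le\delta\}$ to $\{A_0-\delta\le q\le A_0\}$ by translation. Its complement is connected. So by Moser's argument the motion extends to an area-preserving isotopy of $\Sigma$ which fixes the small disk. Compose its time-one map with an area-preserving map supported in $\Sigma'$ which represents the monodromy of the torus knot $T(2,2g-1)$. Call the result $f$. Then $f\psi_0^tf^{-1}=\psi_1^t$, and therefore
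$$\varphi_{tH}=[f,\psi_0^t]\qquad\text{for all }t.$$

So the mapping torus of $\varphi_{rH}$ bounds a flat $\Sigma$-bundle $X$ over a torus with one hole, whose holonomies are $f$ and $\psi_0^r$. We regard $X$ as a cobordism to the empty set. Choose a nondegenerate $G$ with $\|G-rH\|\le\varepsilon$, and attach to $X$ a collar which interpolates from $G$ to $rH$. The resulting closed fiberwise symplectic form $\omega_X$ has curvature of norm at most $\varepsilon$. Adding a large area form of the base makes it symplectic.

Let $Z_{ref}$ be given by the constant sections through $\mathbf p$. The $\omega_X$-area of $Z+Z_{ref}$ is then $\mathbb A_G(\alpha,Z)$. Use an almost complex structure which preserves the horizontal and vertical distributions. Every broken current of degree $d$ has $\omega_X$-area at least $-d\varepsilon$. By \ref{C1}, the map $\Psi_X:\PFH(G)\to\F$ vanishes on every class whose spectral invariant is less than $-d\varepsilon$. Since $\varepsilon$ is arbitrary, it suffices to prove that $\Psi_X(\mathfrak e)\ne0$.

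\textbf{Step 3: the other cap.} Let $X_+=\mathbb D\times\Sigma$, with the form $\omega+d(\chi G\,dt)$, where $\chi$ is a cutoff function equal to $1$ near $\partial\mathbb D$. With reference class $\mathbb D\times\mathbf p$, this cobordism from the empty set defines a class $\mathfrak u\in\PFH(G)$. By the composition rule, $\mathfrak u$ is compatible with continuation maps.

For a small perfect Morse function, \ref{C1} shows that $\mathfrak u$ is represented by a cycle of grading $d$ and action less than $1/2$. The same holds for $\mathfrak e$. There is only one such generator, namely the maximum taken $d$ times with its constant capping. Hence $\mathfrak u=0$ or $\mathfrak u=\mathfrak e$, and it suffices to prove that $\Psi_X(\mathfrak u)\neq0$.

\textbf{Step 4: the closed manifold.} Replace $r$ by a real parameter and let it decrease to $0$. This deforms the symplectic manifold $X_+\cup X$ into $S^1\times Y_f$, where $Y_f$ is the mapping torus of $f$. The reference classes glue to $d[S^1\times c]$, where $c\subset Y_f$ is the closed orbit through $p_1$. The classes in $H_1(S^1)\otimes H_1(\Sigma)$ bound in $X_+$.

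The manifold $Y_f$ is obtained from $\T^3$ by replacing a neighborhood of a circle parallel to $c$ with the exterior of $T(2,2g-1)$, whose meridian is glued parallel to $c$. So $H_1(Y_f)=\Z^3$ and $b^+(S^1\times Y_f)=3$. By \ref{C2},
$$\Psi_X(\mathfrak u)=SW\big(\mathfrak s_\Omega+d[S^1\times c]\big)\mod2.$$

Write $x=[c]$ multiplicatively. The Milnor torsions of the two pieces of $Y_f$ are $x-1$ and $\Delta(x)/(x-1)$, where
$$\Delta(x)=1-x+x^2-\dots+x^{2g-2}$$
is the Alexander polynomial of the knot. So $Y_f$ has torsion $\Delta(x)$. By the Meng-Taubes theorem \cite{MT}, the Seiberg-Witten invariants of $S^1\times Y_f$ are the coefficients of $\Delta$, up to sign. Thus they equal $\pm1$ on $2g-1$ consecutive $Spin^c$ structures $\mathfrak s+j[S^1\times c]$, $0\le j\le2g-2$, and they vanish on all others. By conjugation symmetry, $\langle c_1(\mathfrak s),[\Sigma]\rangle=2-2g$. The canonical structure has this same pairing, and its invariant is nonzero \cite{Ta}. Hence $\mathfrak s=\mathfrak s_\Omega$. As $d\le2g-2$, we conclude that $\Psi_X(\mathfrak u)=1$.
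\end{proof}

\end{document}
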